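\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\dom}{dom}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\tp}{\tau_p}

\begin{document}

\title[Borel structures in $C(\beta\omega)$]
{On weak and pointwise Borel sets in $C(\beta\omega)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B26, 46E15, 54C35, 54H05}
\keywords{Borel structure, pointwise convergence, weak topology, density measure}

\begin{abstract}
W.\ Marciszewski and G.\ Plebanek proved that the density along a free
ultrafilter defines a functional on $C(\beta\omega)$ which is not pointwise
Borel, so that this space has more weak Borel sets than pointwise Borel sets.
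We give a short proof of their theorem. It rests on the observation that a
pointwise Borel function on $2^\omega\sub C(\beta\omega)$ becomes Borel in the
Cantor topology once the coordinates in a set of small density are suitably
fixed.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $K$ be a compact space and let $C(K)$ be the Banach space of real continuous
functions on $K$. Writing $\tp$ for the topology of pointwise convergence on
$K$, we have
\[Borel(C(K),\tp)\sub Borel(C(K),weak)\sub Borel(C(K),norm).\]
Both inclusions are equalities if $C(K)$ has a pointwise Kadec renorming, see
\cite{Ed} and \cite{Ra}.

For the \v{C}ech--Stone compactification $\beta\omega$ of the natural numbers,
the second inclusion is strict by a theorem of Talagrand \cite{Ta}. The first
one was shown to be strict by Marciszewski and Pol \cite{MPo} for the Stone space
of the measure algebra, and then by Marciszewski and Plebanek
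\cite[Theorem 3.5]{MPl} for $\beta\omega$. The latter authors proved that, for
every free ultrafilter $\wp$, the density along $\wp$ gives a functional on
$C(\beta\omega)$ which is not pointwise Borel. Their proof, the only one we know
of, develops a technique of Burke and Pol (cf.\ \cite{BP}) and of \cite{MPo}. It
uses the Baire property in an auxiliary nonmetrizable space, a fusion along
finite blocks of integers, a diagonalization lemma for the upper density, and an
uncountable almost disjoint family.

We prove the same result, Theorem \ref{main} below, without these four devices.
The idea is to treat $\omega$ and $\omega^*=\beta\omega\sm\omega$ separately. A
pointwise Borel set of $0$--$1$-valued functions is built from the cylinders of
the Cantor set and countably many open sets that depend only on values on
$\omega^*$. These open sets can be decided one at a time by fixing coordinates
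in sets of small density. What remains is an ordinary Borel subset of a Cantor
set, and the topological zero--one law finishes the proof.

Several ingredients have earlier sources. Lemma \ref{decide} is a version of
\cite[Lemma 4.5]{MPl} for open sets, for which a direct induction suffices; in
\cite{MPl} that lemma serves only for a separate theorem on $C(\omega^*)$.
Restricting a measure to a set on which it would be Borel in the Cantor topology
is the method used for the smaller, Baire $\sigma$-algebra by Avil\'es, Plebanek
and Rodr\'{\i}guez \cite[Theorem 3.4]{APR} and in \cite[Section 5]{MPl}. Our
contribution is Lemma \ref{reduce}, which makes that method work for Borel sets.

Section \ref{s2} contains two standard facts, with proofs, and Section \ref{s3}
the proof of the theorem. In Section \ref{s4} we note two further uses of the
argument.

\section{Measures and densities on $\omega$}\label{s2}

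A \emph{measure on $\omega$} is a finitely additive function
$\mu\colon P(\omega)\to[0,\infty)$. It induces a Radon measure $\wh\mu$ on
$\beta\omega$ with $\wh\mu(\overline A)=\mu(A)$ for $A\sub\omega$, and we regard
$\wh\mu$ as a continuous functional on $C(\beta\omega)$. We identify $P(\omega)$
with the Cantor set $2^\omega$, and $n\in\omega$ with $\{0,\dots,n-1\}$.

The topological zero--one law \cite[Theorem 8.47]{Ke} says that a subset of
$2^\omega$ which has the Baire property and is invariant under changes of
finitely many coordinates is meager or comeager. The following consequence is
classical, cf.\ \cite{Ch}. We compare halves with thirds, as in
\cite[Proposition 2.2]{MPl}.

\begin{prp}\label{zero}
Let $\nu$ be a measure on $\omega$ which vanishes on finite sets. If $\nu$ is a
Borel function on the Cantor set, then $\nu=0$.
\end{prp}

\begin{proof}
By the zero--one law, each set $\{A:\nu(A)<r\}$ is meager or comeager. If $t$ is
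the supremum of those rationals $r$ for which it is meager, then
$G=\{A:\nu(A)=t\}$ is comeager.

Let $k\ge2$. For each $i<k$, the map $c\mapsto c^{-1}(i)$ from $k^\omega$ to
$P(\omega)$ is continuous and open, so the preimage of $G$ under it is comeager.
Any $c$ lying in all $k$ preimages partitions $\omega$ into $k$ sets of measure
$t$. Hence $\nu(\omega)=2t=3t$, and so $\nu(\omega)=0$.
\end{proof}

For $\wp\in\omega^*$ and $A\sub\omega$ put
\[d_\wp(A)=\lim_{n\to\wp}\frac{|A\cap n|}{n},\qquad
\rho(A)=\sup_{n\ge1}\frac{|A\cap n|}{n}.\]
Then $d_\wp$ is a probability measure on $\omega$ which vanishes on finite sets,
and $d_\wp\le\rho$. The familiar submeasure $\rho$ is countably subadditive,
being a supremum of countably additive measures. This is why we use it in place
of the upper density in the next lemma, cf.\ \cite[Lemma 2.3]{MPl}.

\begin{lem}\label{small}
If $F\sub\omega^*$ is finite and $\eps>0$, then some set $A\sub\omega$ with
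$\rho(A)\le\eps$ belongs to all ultrafilters in $F$.
\end{lem}

\begin{proof}
Choose an integer $m>|F|/\eps$. The progressions $P_k=\{mi+k:i\ge1\}$, $k<m$,
cover $\omega\sm m$, so every free ultrafilter contains one of them. Moreover,
$|P_k\cap n|\le n/m$ for all $n$. Pick one progression from each member of $F$
and let $A$ be their union.
\end{proof}

\section{$\wh{d_\wp}$ is not pointwise Borel}\label{s3}

Extending each $f\in2^\omega$ continuously over $\beta\omega$, we view $2^\omega$
as a subset of $C(\beta\omega)$. Besides the Cantor topology, it then carries the
topology $\tp$ of pointwise convergence on $\beta\omega$ and the topology
$\tau^*$ of pointwise convergence on $\omega^*$. If $f,g\in2^\omega$ agree on a
set belonging to $x\in\omega^*$, then $f(x)=g(x)$.

For a function $q$ from a subset of $\omega$ to $2$ we write
\[[q]=\{f\in2^\omega: f\text{ extends }q\}.\]
By \emph{cylinders} we mean the sets $[s]$, where $s$ is a finite $0$--$1$
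sequence.

\begin{lem}\label{decide}
Let $V_0,V_1,\dots$ be $\tau^*$-open subsets of $2^\omega$. There is $q$ with
$\rho(\dom q)\le1/2$ such that, for every $n$, either $[q]\sub V_n$ or
$[q]\cap V_n=\emptyset$.
\end{lem}

\begin{proof}
We define partial functions $\emptyset=q_0\sub q_1\sub\cdots$. If
$[q_n]\cap V_n=\emptyset$, let $q_{n+1}=q_n$. Otherwise choose
$f\in[q_n]\cap V_n$ and a finite set $F\sub\omega^*$ such that $V_n$ contains
every $g\in2^\omega$ with $g|F=f|F$. Lemma \ref{small} gives a set $A_n$ which
belongs to all members of $F$ and has $\rho(A_n)\le2^{-n-2}$. Put
\[q_{n+1}=f|(\dom q_n\cup A_n).\]
Every $g\in[q_{n+1}]$ agrees with $f$ on $A_n$, hence on $F$, so
$[q_{n+1}]\sub V_n$.

The function $q=\bigcup_n q_n$ is as required, since $[q]\sub[q_{n+1}]$ for all
$n$ and $\rho(\dom q)\le\sum_n2^{-n-2}=1/2$.
\end{proof}

The next proof begins with the usual argument describing the Borel sets of a
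product in which one factor is second countable.

\begin{lem}\label{reduce}
If $\Phi\colon2^\omega\to\mathbb R$ is $\tp$-Borel, then there is $q$ with
$\rho(\dom q)\le1/2$ such that $\Phi|[q]$ is Borel in the Cantor topology.
\end{lem}

\begin{proof}
The sets $[s]\cap V$, where $[s]$ is a cylinder and $V\in\tau^*$, form a base for
$\tp$. Collecting the terms with the same $s$, we can write any $\tp$-open set as
a countable union
\[\bigcup_{s\in2^{<\omega}}\big([s]\cap V_s\big),\qquad V_s\in\tau^*.\]
Every Borel set of a topological space lies in the $\sigma$-algebra generated by
some countable family of open sets, because the sets with this property form a
$\sigma$-algebra. Apply this to the sets $\{\Phi<r\}$, $r\in\mathbb Q$. We obtain
$V_0,V_1,\ldots\in\tau^*$ such that $\Phi$ is measurable with respect to the
$\sigma$-algebra generated by the cylinders and the sets $V_n$.

Take $q$ from Lemma \ref{decide}. The trace of each $V_n$ on $[q]$ is $\emptyset$
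or $[q]$. So the trace of that $\sigma$-algebra on $[q]$ is generated by the
traces of the cylinders alone.
\end{proof}

\begin{thm}[Marciszewski--Plebanek]\label{main}
Let $\wp\in\omega^*$ and $\mu=d_\wp$. The functional $\wh\mu$ is not
$Borel(C(\beta\omega),\tp)$-measurable. Consequently,
\[Borel(C(\beta\omega),\tp)\ne Borel(C(\beta\omega),weak).\]
\end{thm}

\begin{proof}
Assume that $\wh\mu$ is $\tp$-Borel. Then so is its restriction to $2^\omega$,
which is $\mu$. Take $q$ from Lemma \ref{reduce} for $\Phi=\mu$, and put
$D=\dom q$ and $E=q^{-1}(1)$. The map $A\mapsto E\cup(A\sm D)$ sends $2^\omega$
into $[q]$ and is continuous in the Cantor topology. Therefore the measure
\[\nu(A)=\mu(A\sm D)=\mu\big(E\cup(A\sm D)\big)-\mu(E)\]
is a Borel function on the Cantor set. It vanishes on finite sets, and
\[\nu(\omega)=1-\mu(D)\ge1-\rho(D)\ge1/2.\]
This contradicts Proposition \ref{zero}.

The second assertion follows because $\wh\mu$ is weakly continuous.
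\end{proof}

\section{On other measures and on $C$-sets}\label{s4}

\begin{rem}
Theorem \ref{main} holds for every measure $\mu$ on $\omega$ that extends the
asymptotic density. Indeed, the set $D=\dom q$ constructed above is a union of
sets $A_n$, each a finite (possibly empty) union of arithmetic progressions, with
$\rho(A_n)\le2^{-n-2}$. The set $D_N=\bigcup_{n<N}A_n$ is eventually periodic and
$\rho(D\sm D_N)\le2^{-N-1}$. So the upper and lower densities of $D$ differ by at
most $2^{-N-1}$ for every $N$. Thus $D$ has a density, whence
$\mu(D)\le\rho(D)\le1/2$, and the proof applies unchanged.
\end{rem}

Lemma \ref{decide} also gives a quick proof of \cite[Theorem 4.1]{MPl}. For a
family $\mathcal A$ of subsets of a space, let $S(\mathcal A)$ be the least
$\sigma$-algebra which contains $\mathcal A$ and is stable under the Souslin
operation. When $\mathcal A$ is the topology, the members of $S(\mathcal A)$ are
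the \emph{$C$-sets}.

\begin{thm}[Marciszewski--Plebanek]
Given countably many $C$-sets in $(C(\omega^*),\tp)$, there are two distinct
functions which none of them separates.
\end{thm}

\begin{proof}
All the operations involved have countably many arguments, so the given sets lie
in $S(\{W_n:n\in\omega\})$ for some open sets $W_n$. Apply Lemma \ref{decide} to
$V_n=\{f\in2^\omega:f|\omega^*\in W_n\}$. For $i=0,1$ let $f_i\in[q]$ be equal to
$i$ on the infinite set $\omega\sm\dom q$. Then $f_0|\omega^*\ne f_1|\omega^*$,
and no $W_n$ separates these two functions. The sets which do not separate them
form a $\sigma$-algebra stable under the Souslin operation, so the given sets are
among them.
\end{proof}

\end{document}
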